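\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks

\title{On the singular limit problem for nonlocal conservation laws in several space dimensions: Convergence without a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that solutions of nonlocal conservation laws converge to the Kruzhkov entropy solution in every space dimension, for all times, with no convexity of the flux and no sign or monotonicity condition on the kernels. For the inviscid equation, strict linear stability of a constant state suffices for all data close to that state in $L^\infty$. The criterion is sharp in the sense that a growing Fourier mode can destroy convergence. With viscosity, we treat arbitrary bounded data and arbitrary kernels with an exponential moment, as soon as the viscosity exceeds a fixed multiple of the kernel width. Both results follow from a Harnack inequality for sign-changing propagators, which takes the place of the maximum principle.
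\end{abstract}

\section{Introduction}\label{sec:intro}

This paper concerns the passage from nonlocal to local conservation laws as the interaction kernel shrinks to a point. The question was raised on numerical grounds in \cite{ACT}, and \cite{CCS} showed that the answer is negative in general. Positive answers were then found for one-dimensional traffic models with monotone look-ahead kernels: first for exponential kernels \cite{BS,CCDKP}, then for convex ones \cite{CCMS}, and recently without convexity \cite{CDH,KP26}. Keimer and Pflug \cite{KP23} admitted kernels whose lack of monotonicity disappears in the limit. They listed two-sided kernels and several space dimensions as open problems, and in both cases pointed to the loss of the maximum principle as an obstacle.

There are several reasons to remove this obstacle.
\begin{itemize}
\item Models of crowds are multi-dimensional and involve averages over all directions. Such models typically have no maximum principle.
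\item In several dimensions the flux is in general non-convex in some direction. A single entropy then does not identify the limit, and all of Kruzhkov's inequalities are needed.
\item One would like to know which property of a kernel actually decides whether the limit holds.
\end{itemize}

We consider, on $(0,\infty)\times\R^d$,
\begin{equation}\label{eq:nl}
\partial_tq+\dv(qv)=\nu\Delta q,\qquad v=v[q]=V(W)+K_\eta*q,\qquad W=\gamma_\eta*q .
\end{equation}
Here $\gamma_\eta=\eta^{-d}\gamma(\cdot/\eta)$ is a scalar kernel of mass one, and $K_\eta=\eta^{-d}K(\cdot/\eta)$ is a vector kernel, for example a short-range repulsion as in \cite{CPT}. The formal limit is
\begin{equation}\label{eq:loc}
\partial_tq+\dv f(q)=0,\qquad f(q)=qV(q)+q^2\bar K,\qquad \bar K=\textstyle\int K .
\end{equation}
Theorem~\ref{thm:main} gives convergence to the entropy solution of \eqref{eq:loc} in $C([0,T];L^1_\loc)$, for every $T$, in two regimes.
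\begin{itemize}
\item[(I)] \emph{The inviscid equation, $\nu=0$.} The data are close in $L^\infty$ to a constant $\bar q$ at which
\begin{equation}\label{eq:stab}
\D_{\bar q}(\vartheta):=\bar q\,\vartheta\cdot\!\int_{\R^d}\big(V'(\bar q)\gamma(y)+K(y)\big)\sin(\vartheta\cdot y)\dd y\ \ge\ c\min\{|\vartheta|^2,1\}\quad\forall\vartheta\in\R^d
\end{equation}
for some $c>0$. The number $\D_{\bar q}(\vartheta)$ is the decay rate of the mode $e^{i\vartheta\cdot x}$ in the linearization at $\bar q$ with $\eta=1$. The admissible distance to $\bar q$ is independent of $\eta$ and $T$, and the data need no regularity.
\item[(II)] \emph{The viscous equation with $K=0$.} The data are arbitrary bounded functions, no stability condition is imposed on $\gamma$, and $\nu\to0$ with $\eta\le c_0\nu$.
\end{itemize}
For instance, (I) covers every $C^2$ velocity and every even, compactly supported Lipschitz kernel $\gamma$ once an arbitrarily weak screened Coulomb repulsion is present. This repulsion leaves no trace in the limit equation.

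The main idea is as follows. For each level $k$, the function $q-k$ solves a linear conservative equation. Over a suitable microscopic time step its propagator is close to a Gaussian, but it need not be positive. Each step can therefore create some positive and negative mass of $q-k$. The distance to the Gaussian is small but fixed, while the number of steps diverges, so these errors cannot be added up. We prove instead that the created mass is at most a small fraction of the mass that is \emph{cancelled} nearby at the same level. This yields Kruzhkov's inequalities exactly in the limit.

\subsection{Comparison with known convergence results}

The results in \cite{BS,CCDKP,CCMS,CDH,KP26} are one-dimensional and assume monotonicity conditions that give a maximum principle. The most general one, \cite{KP26}, obtains weak-star convergence through Hamilton--Jacobi equations. It also observes that a sufficiently strong term of the type $K_\eta*q$ restores monotonicity. In \cite{KP23} the rescaled kernels approach the exponential kernel. Our kernels keep their shape, so the violation of monotonicity does not fade as $\eta\to0$. On the other hand, all these papers allow large data, which (I) does not.

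In several dimensions, well-posedness for fixed $\eta$ is studied in \cite{KPS}, and a different class of equations, in which monotone parts of the flux are filtered, is treated in \cite{CKR}. For even kernels, \cite{Zumbrun} justifies the limit while the local solution is smooth. We know of no published convergence result for the inviscid equation \eqref{eq:nl} with $d\ge2$ after shocks have formed.

The closest result to (II) is that of Colombo, Crippa and Spinolo \cite{CCS}. They prove the joint limit in any dimension for $W^{1,p}$ data under the coupling $\eta\le\exp(-C\nu^{-\beta})$. We replace this by a linear coupling. A one-dimensional joint limit is proved in \cite{CDKP}.

Several ingredients are classical. Condition \eqref{eq:stab} is an analogue of strict stability in the sense of Majda and Pego \cite{MP}. Gaussian estimates for powers of signed kernels by shifting contours are familiar from difference schemes \cite{Thomee}. The logarithmic time scale in our Harnack inequality is suggested by Hamilton's gradient estimate for the heat equation \cite{Hamilton}. The limit is identified by DiPerna's theory of measure-valued solutions \cite{DiPerna}.

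\subsection{Outline}

Section~\ref{sec:setup} states the assumptions, and Section~\ref{sec:exist} provides local solutions. Section~\ref{sec:kernel} shows that the linear propagators are nearly Gaussian. From then on the two regimes are treated together. The Harnack inequality is proved in Section~\ref{sec:harnack}. It gives a uniform bound in Section~\ref{sec:max} and approximate entropy inequalities in Section~\ref{sec:surrogate}. Section~\ref{sec:conv} contains the main theorem and the instability result, and Section~\ref{sec:open} lists open problems.

\section{Problem statement and assumptions}\label{sec:setup}

\subsection{Nonlocal dynamics}

\begin{definition}[Nonlocal solutions]
A solution of \eqref{eq:nl} with datum $q_0\in L^\infty(\R^d)$ is a distributional solution of the Cauchy problem that is bounded on compact time intervals.
\end{definition}

\begin{assumption}[Velocity and averaging kernel]\label{ass:basic}
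We assume $V\in C^2(\R;\R^d)$, $\int\gamma=1$, and $\int e^{\alpha|y|}|\gamma(y)|\dd y<\infty$ for some $\alpha>0$.
\end{assumption}

\emph{Regime (II)} means that Assumption~\ref{ass:basic} holds, $K=0$ and $\nu>0$. \emph{Regime (I)} means that $\nu=0$ and that the next assumption holds as well.

\subsection{Assumptions on the kernels in the inviscid case}

\begin{assumption}[Stable kernels]\label{ass:kernel}
\leavevmode
\begin{description}
\item[1) Structure:] In the sense of distributions, $\nabla\gamma=\gamma_0\delta_0+\gamma_1$ and $\dv K=\kappa\delta_0+K_1$, where $\gamma_0\in\R^d$, $\kappa\in\R$ and $|\gamma(y)|+|\gamma_1(y)|+|K_1(y)|\le Ce^{-2\alpha|y|}$.
\item[2) At most Coulomb singularity:] $K\in C^2(\R^d\setminus\{0\})$ and $|\nabla^jK(y)|\le C|y|^{1-d-j}e^{-2\alpha|y|}$ for $j=0,1,2$.
\item[3) Linear stability:] \eqref{eq:stab} holds at a given state $\bar q$.
\end{description}
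\end{assumption}

For a constant $k$ put
\[
v_k=V(k)+k\bar K,\qquad \sigma_k=k\big(V'(k)\cdot\gamma_0+\kappa\big),\qquad J_k=-k\big(V'(k)\cdot\gamma_1+K_1\big).
\]
The linearization at $k$, with $\eta=1$, is
\begin{equation}\label{eq:frozen}
\partial_t\varphi+v_k\cdot\nabla\varphi=J_k*\varphi-\sigma_k\varphi .
\end{equation}
Integration by parts gives
\begin{equation}\label{eq:moments}
\int J_k=\sigma_k,\qquad \int yJ_k(y)\dd y=f'(k)-v_k,\qquad \D_k(\vartheta)=\int(1-\cos(\vartheta\cdot y))J_k(y)\dd y .
\end{equation}
A maximum principle for \eqref{eq:frozen} requires $J_k\ge0$. Item 3 asks for much less.

\begin{remark}[Examples]
Let $\bar q>0$.

(a) Let $d=1$, $K=0$, $V'(\bar q)<0$, and let $\gamma(-s)$ be proportional to $(1+bs)e^{-s}\chi_{\{s>0\}}$. Then $\D_{\bar q}$ is a positive multiple of $\frac{\vartheta^2}{1+\vartheta^2}+\frac{2b\vartheta^2}{(1+\vartheta^2)^2}$. This look-ahead kernel is stable for all $b\ge0$, and it is not monotone for $b>1$.

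(b) Let $d$ and $V$ be arbitrary, and let $\gamma$ be even, Lipschitz and compactly supported. Let $K(y)=b\,\chi(|y|)\,y/|y|^d$ with $b>0$, where $\chi$ is smooth, non-increasing, compactly supported and equal to $1$ near $0$. Then $\bar K=0$, so $f(q)=qV(q)$. The even part of $J_{\bar q}$ is $\bar qb|\chi'(|y|)||y|^{1-d}$, so \eqref{eq:stab} holds for every $b>0$. If $V'(\bar q)\ne0$ and $b$ is small, $J_{\bar q}$ changes sign.

Since $\D_{\bar q}(\vartheta)\to\sigma_{\bar q}$ as $|\vartheta|\to\infty$, Item 3 forces one of the two Dirac masses to be present. For $d\ge2$ one has $\gamma_0=0$, so regime (I) needs a singular $K$.
\end{remark}

\subsection{Local dynamics}

Write $Q(u,k)=\sgn(u-k)(f(u)-f(k))$.

\begin{definition}[Entropy solution]
A Young measure $\mathfrak m_{t,x}$ with uniformly bounded support is a measure-valued entropy solution of \eqref{eq:loc} with datum $q_0$ if
\begin{equation}\label{eq:mv}
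\int_0^\infty\!\!\!\int\!\!\int\big(|u-k|\phi_t+Q(u,k)\cdot\nabla\phi\big)\dd\mathfrak m_{t,x}(u)\dd x\dd t+\int|q_0-k|\phi(0,\cdot)\dd x\ge0
\end{equation}
for all $k\in\R$ and all $0\le\phi\in C_c^\infty([0,\infty)\times\R^d)$. A bounded function $q^*$ is an entropy solution if $\delta_{q^*(t,x)}$ has this property.
\end{definition}

\begin{theorem}[Existence and uniqueness for the local law]\label{thm:local}
For $q_0\in L^\infty(\R^d)$ there is a unique entropy solution $q^*$, and $q^*\in C([0,\infty);L^1_\loc)$. Every measure-valued entropy solution with datum $q_0$ equals $\delta_{q^*}$.
\end{theorem}
\begin{proof}
See \cite{Kruzhkov} and \cite{DiPerna}. For the formulation \eqref{eq:mv} with bounded data, see the uniqueness theorem for entropy process solutions in \cite{CH}.
\end{proof}

\section{Existence and uniqueness for the nonlocal dynamics}\label{sec:exist}

\begin{theorem}[Solutions on a short time horizon]\label{thm:exist}
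In both regimes, every $q_0\in L^\infty(\R^d)$ has a unique solution on a time interval whose length depends only on the model, $\eta$, $\nu$ and $\|q_0\|_\infty$. It is continuous in time with values in $L^1_\loc$. Item 3 of Assumption~\ref{ass:kernel} is not needed.
\end{theorem}
\begin{proof}
In regime (II), Duhamel's formula for the heat equation defines a contraction on a ball of $L^\infty$ for short times.

In regime (I) we use Yudovich's argument, as presented in \cite[Ch.~2]{MaPu}. Let $\eta=1$, let $q$ be bounded, and put $\varpi(s)=s\log(e+1/s)$. The field $V(\gamma*q)$ is Lipschitz. Splitting $\int|K(y+h)-K(y)|\dd y$ at $|y|=2|h|$ shows that $K*q$ has modulus of continuity $C\varpi$. Splitting at $|y|\sim|\vartheta|^{-1}$ and integrating by parts twice shows that the Fourier transform of $K$ is $O(|\vartheta|^{-1})$, so $K*q\in W^{1,2}_\loc$. Moreover,
\begin{equation}\label{eq:div}
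\dv v=V'(W)\cdot(\gamma_0q+\gamma_1*q)+\kappa q+K_1*q
\end{equation}
is bounded in terms of $\|q\|_\infty$. Hence $v$ has a flow of homeomorphisms $X_t$. By \cite{DL}, its Jacobian is $\exp\int_0^t\dv v(s,X_s)\dd s$, and the push-forward $X_{t\#}q_0$ is the only bounded solution of the continuity equation with field $v$. This solution is renormalized and continuous in $L^1_\loc$.

Let $q,q'$ be the push-forwards of $q_0$ by two such flows, and suppose $\rho=\|X_t-X_t'\|_\infty\le1$. Split $\int|K(x-X_ty)-K(x-X'_ty)|\dd y$ according to whether $|x-X_ty|\le2\rho$, and do the same for $\gamma$. The Jacobian bounds give $\|v[q](t)-v[q'](t)\|_\infty\le C\varpi(\rho)$. Osgood's lemma now gives uniqueness. By \eqref{eq:div}, the Picard iterates stay below $2\|q_0\|_\infty$ for a short time. Osgood's lemma, applied to the upper limit of the distances between their flows, shows that they converge to a solution.
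\end{proof}

Given a solution $q$ and a level $k$, define
\[
B_k=\int_0^1V'\big(k+s(W-k)\big)\dd s,\qquad \F_k[\varphi]=v\varphi+kB_k\,\gamma_\eta*\varphi+kK_\eta*\varphi .
\]
Let $S_k(t,s)$ be the propagator on bounded functions of the linear equation
\begin{equation}\label{eq:lin}
\partial_t\varphi+\dv\F_k[\varphi]=\nu\Delta\varphi .
\end{equation}
It is given by a Duhamel series around the transport equation in regime (I), see \eqref{eq:linJ} below, and around the heat equation in regime (II). Since $B_k\,\gamma_\eta*(q-k)=V(W)-V(k)$, we have
\begin{equation}\label{eq:exact}
\F_k[q-k]=qv-f(k),\qquad q(t)-k=S_k(t,s)(q(s)-k).
\end{equation}
The \emph{frozen equation} is \eqref{eq:lin} for the constant solution $q\equiv k$.

\section{Properties of the kernel class: nearly Gaussian propagators}\label{sec:kernel}

A \emph{$\lambda$-weight} is a positive function $\psi$ with $|\nabla\log\psi|\le\lambda$. The space $L^p(\psi)$ carries the norm $\|\psi\varphi\|_p$. Let $g$ be the standard Gaussian density, and let $e_\lambda$ be the probability density proportional to $e^{-\lambda|z|}$. We write
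\[
G\varphi=g*\varphi,\qquad M_\lambda\varphi=e_\lambda*\varphi,\qquad\theta=\tfrac1{2d}.
\]
The two regimes are described by a microscopic length $\eps$, an interval $I_0$ for the data, and the concentric interval $I$ of twice the length:
\begin{equation}\label{eq:regimes}
\begin{aligned}
&\text{(I)}&&\eps=\eta,\quad I_0=[\bar q-a,\bar q+a];\\
&\text{(II)}&&\eps=\nu,\quad I_0=[-q_{\max},q_{\max}],\quad 0<\eta\le c_0\nu .
\end{aligned}
\end{equation}
Here $q_{\max}>0$ is arbitrary.

\begin{proposition}[One microscopic time step]\label{prop:step}
Let $\delta\in(0,1)$. There are $a>0$ in regime (I), $c_0>0$ in regime (II), constants $\tau,\beta,C_*>0$, and positive definite matrices $A_k$, $k\in I$, with $|A_k|\le C_*$ and $2|A_k^{-1}|\le\beta$. They are independent of $\eta,\nu$ and have the following property. If $q(t_0)$ takes values in $I$, then $q$ exists up to time $t_0+\tau\eps$, and for each $k\in I$:

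\emph{(a)} For $t\in[t_0,t_0+\tau\eps]$, the operators $S_k(t,t_0)$ and $\F_k$ have norm at most $C_*$ on $L^\infty$, and on $L^1(\psi)$ for every $(\beta/\eps)$-weight $\psi$.

\emph{(b)} Use the coordinates $z=A_k^{-1}(x-f'(k)t)/\eps$. Let $S=S_k(t_0+\tau\eps,t_0)$, let $S^0$ be the corresponding frozen propagator, and put $P=|q(t_0)-k|/|I|$. Then $S^0$ is the convolution with a real measure $\Gamma$ such that
\begin{equation}\label{G1}
\int\dd\Gamma=1,\qquad\int z\dd\Gamma=0,\qquad\int e^{4|z|}\dd|\Gamma-g|\le\delta .
\end{equation}
For every bounded $\varphi\ge0$,
\begin{equation}\label{G2}
S\varphi\ge G\varphi-\delta M_4\varphi .
\end{equation}
The function $N=(S-S^0)P$ satisfies
\begin{equation}\label{G3}
\Big|\int\zeta N\Big|\le\delta\int\psi\,(M_1P)^\theta P\quad\text{if $\psi$ is an integrable $1$-weight and }|\zeta|+|\nabla\zeta|\le\psi .
\end{equation}
\end{proposition}

\begin{proof}[Proof in regime (I)]
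By scaling and translation, let $\eta=1$ and $t_0=0$. We first choose $\tau$ large and then $a$ small. Constants in $O(a)$ may depend on $\tau$.

By \eqref{eq:moments}, condition \eqref{eq:stab} holds uniformly for $k$ near $\bar q$. Letting $|\vartheta|\to\infty$ and $\vartheta\to0$ gives $\sigma_k\ge c$ and $D_k:=\int y\otimes y\,J_k\ge c\,\mathrm{Id}$. Put $A_k=(\tau D_k)^{1/2}$ and $\beta=\alpha$, with $\tau$ so large that $5|A_k^{-1}|\le\alpha$.

\emph{Step 1: proof of (a).} Equation \eqref{eq:lin} reads
\begin{equation}\label{eq:linJ}
\partial_t\varphi+\dv(v\varphi)+\sigma\varphi=\int J(t,x,y)\varphi(y)\dd y,
\end{equation}
where $\sigma=k(B_k\cdot\gamma_0+\kappa)$ and
\[
J(t,x,y)=-k\big[B_k(t,x)\cdot\gamma_1(x-y)+K_1(x-y)+\dv B_k(t,x)\,\gamma(x-y)\big].
\]
As long as $\rho:=\|q(t)-k\|_\infty\le1$, we have
\[
|v-v_k|+|\dv v|+|\sigma-\sigma_k|\le C\rho,\qquad|J(t,x,y)-J_k(x-y)|\le C\rho\,e^{-2\alpha|x-y|}.
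\]
Gronwall's inequality gives the bounds in (a) on this time interval. By \eqref{eq:exact}, they imply $\rho=O(a)$. The function $\rho$ is continuous in time, because $q$ is Lipschitz along the flow. For small $a$, a continuity argument and Theorem~\ref{thm:exist} therefore extend the solution and all these bounds to $[0,\tau]$.

\emph{Step 2: proof of \eqref{G1}.} The frozen propagator is the convolution with
\[
e^{-\sigma_k\tau}\,\delta_{v_k\tau}*(\delta_0+\tau J_k+H_k),\qquad H_k=\sum_{n\ge2}\frac{\tau^n}{n!}J_k^{*n}.
\]
In the variable $z$, write it accordingly as $\Gamma=\Gamma_0+\Gamma_1+\Gamma_2$. By \eqref{eq:moments}, $\Gamma$ has mass one and mean zero. Since $|A_k^{-1}|\le C\tau^{-1/2}$,
\begin{equation}\label{eq:low}
\int e^{5|z|}\dd\Gamma_0+\sup_ze^{5|z|}|\Gamma_1(z)|\le C\tau^{1+d/2}e^{-c\tau+C\sqrt\tau}.
\end{equation}
Let $\xi,\vartheta\in\R^d$ with $|\xi|\le5$, and set $\zeta=\xi'+i\vartheta'=A_k^{-1}(\xi+i\vartheta)$. With $\hat J(\zeta)=\int e^{\zeta\cdot y}J_k$ and $b_k=\int yJ_k$,
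\[
\int e^{(\xi+i\vartheta)\cdot z}\Gamma_2(z)\dd z=e^{-\tau(\sigma_k+\zeta\cdot b_k)}\big(e^{\tau\hat J(\zeta)}-1-\tau\hat J(\zeta)\big).
\]
As $\tau\to\infty$, this tends locally uniformly to the same transform of $g$. For large $\tau$,
\begin{align*}
\operatorname{Re}\big(\hat J(\zeta)-\sigma_k-\zeta\cdot b_k\big)
&=-\D_k(\vartheta')+\int\big[(e^{\xi'\cdot y}-1)(\cos(\vartheta'\cdot y)-1)+e^{\xi'\cdot y}-1-\xi'\cdot y\big]J_k\\
&\le-c\min\{|\vartheta'|^2,1\}+C/\tau .
\end{align*}
Where $|\vartheta'|\le1$, the transform is therefore bounded by $Ce^{-c|\vartheta|^2}+Ce^{-c\tau}$. Where $|\vartheta'|\ge1$, the inequality $|e^u-1-u|\le|u|^2\max\{1,|e^u|\}$ bounds it by $C\tau^2e^{-c\tau}|\hat J(\zeta)|^2$. By Plancherel's theorem, the integral of this bound over $\vartheta$ tends to zero. So the convergence holds in $L^1(\mathrm d\vartheta)$, uniformly in $\xi$ and $k$. Fourier inversion with $\xi=5z/|z|$ gives
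\begin{equation}\label{eq:llt}
\sup_ze^{5|z|}|\Gamma_2(z)-g(z)|\to0\qquad(\tau\to\infty).
\end{equation}
Now \eqref{G1} follows from \eqref{eq:low} and \eqref{eq:llt}.

\emph{Step 3: proof of \eqref{G2}.} The flow satisfies $X_tx=x+v_kt+O(a)$ and has Jacobian $1+O(a)$. Put
\[
\varrho_t(x)=\exp\Big(-\int_0^t(\sigma+\dv v)(s,X_sx)\dd s\Big)=e^{-\sigma_kt}(1+O(a)),
\]
and write a solution of \eqref{eq:linJ} as $\varphi(t,X_tx)=\varrho_t(x)\tilde\varphi(t,x)$. Then $\partial_t\tilde\varphi=\int\tilde J_t(x,y)\tilde\varphi(y)\dd y$ with
\[
\tilde J_t(x,y)=J_k(X_tx-X_ty)+O(a)e^{-2\alpha|x-y|}.
\]
The propagator of this equation over $[0,\tau]$ is $\mathrm{Id}+\int_0^\tau\tilde J_t\dd t+\tilde H$, where $\tilde H$ is the sum of the time-ordered products of length at least two.

The kernel $e^{\alpha|x-y|}|\tilde J_t(x,y)-J_k(x-y)|$ has row and column integrals that tend to zero uniformly as $a\to0$. To see this, approximate $J_k$ in $L^1(e^{\alpha|y|})$ by continuous compactly supported functions and use the bound on the Jacobian. Now telescope each product in $\tilde H$ against the corresponding product in $H_k$. Each resulting term contains one difference and at least one other factor. Estimate that other factor in the weighted supremum norm, the factors to its left by row integrals, and those to its right by column integrals. Time ordering supplies the factor $\tau^n/n!$ for products of length $n$. It follows that
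\[
\sup_{x,y}e^{\alpha|x-y|}|\tilde H(x,y)-H_k(x-y)|\to0\qquad(a\to0).
\]
Moreover, $e^{\alpha|\cdot|}H_k$ is continuous and vanishes at infinity, uniformly in $k$, since each term of $H_k$ is a convolution of at least two bounded functions decaying like $e^{-2\alpha|y|}$.

Return to the variable $z$ and let the datum $\varphi$ be nonnegative. The identity contributes a nonnegative term to $S\varphi$. For small $a$, the term $\int_0^\tau\tilde J_t\dd t$ contributes a kernel obeying the bound for $\Gamma_1$ in \eqref{eq:low}. The term $\tilde H$ contributes the kernel $\Gamma_2(z-z')+o(1)e^{-5|z-z'|}$ as $a\to0$. With \eqref{eq:llt}, this proves \eqref{G2}.

\emph{Step 4: proof of \eqref{G3}.} Let $\varphi(t)=S_k(t,0)P$, and let $\zeta(t)$ solve the adjoint of the frozen equation with final value $\zeta$. It is the convolution of $\zeta$ with a measure having an exponential moment of order $\alpha$, so $|\nabla\zeta(t)|\le C_\tau\psi$. In the variable $x$, Duhamel's formula gives
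\begin{equation}\label{eq:duhamel}
\int\zeta N=\int_0^\tau\!\!\int\nabla\zeta(t)\cdot\big[(v-v_k)\varphi+k(B_k-V'(k))\,\gamma*\varphi\big].
\end{equation}
The singularity of $K$ belongs to $L^{2d/(2d-1)}$. Hölder's inequality, \eqref{eq:exact} and (a) yield
\[
|v-v_k|+|B_k-V'(k)|\le C\Big(\int e^{-\alpha|x-y|}|q(t,y)-k|^{2d}\dd y\Big)^\theta\le C_\tau a\,(M_1P)^\theta .
\]
Unless $P=0$, the function $\psi(M_1P)^\theta$ is a $\beta$-weight in $x$. By (a), the right side of \eqref{eq:duhamel} is at most $C_\tau a\int\psi(M_1P)^\theta P$ in absolute value. This proves \eqref{G3} for small $a$.
\end{proof}

\begin{proof}[Proof in regime (II)]
Let $t_0=0$. For a small $b>0$, put $\tau=2b^2$, $A_k=2b\,\mathrm{Id}$, $\beta=1/b$ and $c_0=2b\alpha/5$. In the variables $s=t/(\tau\nu)$ and $y=x/(2b\nu)$, equation \eqref{eq:lin} becomes
\[
\partial_s\varphi-\tfrac12\Delta\varphi=-b\dv\F_k[\varphi],
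\]
with kernel width $\eta/(2b\nu)\le\alpha/5$. Let $\psi$ be any $5$-weight. As long as $|q|\le5q_{\max}$, the operator $\F_k$ is bounded on $L^1(\psi)$ and $L^\infty(\psi)$, independently of $b$. For $s\le1$ and $j=0,1$, the operator $\nabla^je^{s\Delta/2}$ has norm at most $Cs^{-j/2}$ on these spaces, and at most $Cs^{-(j+d)/2}$ from the first to the second.

For $n\ge1$, the $n$-th term of the Duhamel series therefore has norm at most $(Cb)^n$ on both spaces. From $L^1(\psi)$ to $L^\infty(\psi)$ its norm is at most $(Cb)^ns^{-d/2}$, as one sees by using the smoothing estimate on the longest of its $n+1$ time intervals. For $k=0$, $\psi=1$ and small $b$, we get $|q|\le4q_{\max}$. Thus the solution reaches $s=1$, and (a) holds.

The weights $e^{\xi\cdot y}$ with $|\xi|\le5$ show that the kernels of $S$ and $S^0$ differ from $g(y-y')$ by at most $Cb\,e^{-5|y-y'|}$. The shift $z=y-bf'(k)s$ preserves this bound and gives the frozen kernel mean zero. This proves \eqref{G1} and \eqref{G2}. Finally, \eqref{eq:duhamel} holds on $[0,1]$ with a prefactor $b$, and the smoothing estimate gives
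\[
|v-v_k|+|B_k-V'(k)|\le C\min\{1,s^{-d/2}M_1P\}\le Cs^{-1/4}(M_1P)^\theta .
\]
As in Step 4, this proves \eqref{G3} for small $b$.
\end{proof}

\section{Harnack inequality with defect}\label{sec:harnack}

By \eqref{G2}, $SP$ can be negative only where the exponential average of $P$ is much larger than its Gaussian average. The next theorem shows that this requires a source or a sink in the past. Put
\[
m=2d+4,\qquad\omega(s,z)=(1+s+|z|)^{-m}.
\]
In Sections~\ref{sec:harnack}--\ref{sec:surrogate}, constants $c$ and $C$ depend only on $d$.

\begin{theorem}[Harnack inequality with defect]\label{thm:harnack}
There are $\delta_0>0$ and $C_0\ge1$, depending only on $d$, with the following property. Let $\delta\le\delta_0$ and let $\Gamma$ satisfy \eqref{G1}. Suppose that $0\le P_j\le1$ for $j\le0$ and
\[
P_{j+1}=\Gamma*P_j+N_j+r_j\qquad(j<0),
\]
where $N_j,r_j$ are bounded and each pair $(P_j,N_j)$ satisfies \eqref{G3}. Then, for all $z$,
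\[
M_1P_0(z)\le C_0\,GP_0(z)+C_0\sum_{s\ge1}\int\omega(s,z-y)|r_{-s}(y)|\dd y .
\]
\end{theorem}

\begin{proof}
Take $z=0$. Write $P^s=P_{-s}$ and $h=M_1P_0(0)\le1$, and let $\Omega$ be the sum on the right. We may assume $h>0$ and $\Omega\le h$. With a constant $L_0\ge1$ chosen in Step 1, put
\[
L=L_0+\log(1/h),\qquad n=\lceil1200L\rceil,\qquad n'=10^6n .
\]
Let $g_s$ be the centered Gaussian of covariance $s\,\mathrm{Id}$, and set $\psi_s=g_s*e_1$, $\psi_0=e_1$. Each $\psi_s$ is a probability density and a $1$-weight, and
\begin{equation}\label{eq:psi}
\psi_s\le C\psi_{s+1},\qquad\psi_s(y)\le C\min\{1,e^{s/2-|y|}\}.
\end{equation}

\emph{Step 1: a signed test function.} Let $\check\Gamma$ be the reflection of $\Gamma$. We construct functions $Z_s$, $0\le s\le n$, with $Z_{s+1}=\check\Gamma*Z_s$ and, for some $c_1=c_1(d)>0$,
\begin{gather}
Z_0\le Cg-c_1e_1,\qquad|Z_s|+|\nabla Z_s|\le Ce^{C\delta s}\psi_s,\label{Z1}\\
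|Z_s|\le C\omega(s+1,\cdot),\qquad\int Z_n^-\le\tfrac14c_1h .\label{Z2}
\end{gather}
Write $\hat u(\zeta)=\int e^{\zeta\cdot y}u(y)\dd y$ and $\langle y\rangle=(1+|y|^2)^{1/2}$. Let $\chi=\chi_0-e^{-\langle y\rangle}$, where $0\le\chi_0\in C_c^\infty$ is so large that $\hat\chi(\xi)\ge1$ for real $|\xi|\le\frac14$. With a constant $C_2$ fixed below, define
\[
Z_0=\Delta^m\chi+C_2n^{-m}g,\qquad\text{so that}\qquad\hat Z_0(\zeta)=(\zeta\cdot\zeta)^m\hat\chi(\zeta)+C_2n^{-m}e^{\zeta\cdot\zeta/2}.
\]
All derivatives of $\chi$ are $O(e^{-|y|})$, and $\Delta^me^{-\langle y\rangle}=(1+o(1))e^{-\langle y\rangle}$ at infinity. Also $|\check\Gamma|*\psi_s\le\psi_{s+1}+\delta\psi_s$ by \eqref{G1}. These facts give \eqref{Z1}.

Let $\Sigma$ be the transform of $\check\Gamma$. By \eqref{G1}, $|\Sigma(\zeta)-e^{\zeta\cdot\zeta/2}|\le\delta$ for $|\operatorname{Re}\zeta|\le4$. By Cauchy's estimates, $\Lambda=\log\Sigma$ differs from $\zeta\cdot\zeta/2$ by $O(\delta)$ in $C^3$ on the complex unit ball. Moreover, $\Lambda(0)=0$ and $\nabla\Lambda(0)=0$. For real $|\xi|\le\frac14$ and all real $\vartheta$, we obtain
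\begin{equation}\label{eq:symbol}
\Lambda(\xi)\le|\xi|^2,\qquad|\Sigma(\xi+i\vartheta)|\le\exp\big(\Lambda(\xi)-\tfrac14\min\{|\vartheta|^2,\tfrac14\}\big).
\end{equation}
Here we used Taylor's formula for $|\vartheta|\le\frac12$ and direct comparison with the Gaussian otherwise. The function $\hat Z_0(\xi+i\vartheta)$ decays rapidly in $\vartheta$, and
\begin{equation}\label{eq:inv}
Z_s(y)=(2\pi)^{-d}\int e^{-(\xi+i\vartheta)\cdot y}\hat Z_0(\xi+i\vartheta)\Sigma(\xi+i\vartheta)^s\dd\vartheta .
\end{equation}

We claim that $Z_n(y)\ge0$ for $|y|\le n/8$. Since $\nabla\Lambda$ is $C^1$-close to the identity, there is a real $|\xi|\le\frac14$ with $\nabla\Lambda(\xi)=y/n$. Put
\[
E(\vartheta)=\Sigma(\xi+i\vartheta)^ne^{-n\Lambda(\xi)-i\vartheta\cdot y}.
\]
By Taylor's formula, $E(\vartheta/\sqrt n)=\exp\big(-\frac12\vartheta\cdot\nabla^2\Lambda(\xi)\vartheta+O(|\vartheta|^3/\sqrt n)\big)$ for $|\vartheta|\le\sqrt n/2$. Together with \eqref{eq:symbol}, this shows that the real number $n^{d/2}\int_{|\vartheta|\le1/2}E$ is at least $c$ for large $n$. We have $\hat Z_0(\xi)\ge|\xi|^{2m}+C_2n^{-m}$ and, for $|\vartheta|\le\frac12$,
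\[
|\hat Z_0(\xi+i\vartheta)-\hat Z_0(\xi)|\le C|\vartheta|\big((|\xi|+|\vartheta|)^{2m-1}+C_2n^{-m}\big).
\]
Hence, with $c$ and $C$ independent of $C_2$,
\begin{align*}
n^{d/2}\int\hat Z_0(\xi+i\vartheta)E(\vartheta)\dd\vartheta\ \ge\ &c\big(|\xi|^{2m}+C_2n^{-m}\big)-Cn^{-1/2}|\xi|^{2m-1}-Cn^{-m}\\
&-CC_2n^{-m-1/2}-C(1+C_2)n^{d/2}e^{-n/16}.
\end{align*}
By Young's inequality, the term $Cn^{-1/2}|\xi|^{2m-1}$ is at most $c|\xi|^{2m}$ plus a constant times $n^{-m}$. We fix $C_2$ large and then take $L_0$, and thus $n$, large. The right side is then positive, and \eqref{eq:inv} proves the claim.

For $1\le s\le n$, \eqref{eq:symbol} and \eqref{eq:inv} also give $|Z_s(y)|\le Ce^{s|\xi|^2-\xi\cdot y}(|\xi|^{2m}+s^{-m})$. Choosing $\xi=y/(2s)$ or $\xi=y/(4|y|)$, we find
\[
|Z_s(y)|\le Cs^{-m}e^{-|y|^2/(8s)}\quad(|y|\le s/2),\qquad|Z_s(y)|\le Ce^{-|y|/8}\quad(|y|>s/2).
\]
This gives the first part of \eqref{Z2}, which is clear for $s=0$. With the claim, it also gives
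\[
\int Z_n^-\le C\int_{|y|>n/8}e^{-|y|/64}\dd y\le Ce^{-n/600}\le Ce^{-2L_0}h .
\]
So far no constant depends on $L_0$. We now fix $L_0=L_0(d)$ so that \eqref{Z2} holds.

\emph{Step 2: $P$ was small in a large region of the past.} Let $\psi$ be a translate of some $\psi_i$. By \eqref{G1}, \eqref{G3} and \eqref{eq:psi},
\begin{equation}\label{eq:rough}
\Big|\int\psi P^s-\int(G\psi)P^{s+1}\Big|\le C\delta\int(G\psi)P^{s+1}+\int\psi|r_{-s-1}| .
\end{equation}
If $i,s,|y|\le n'$, then $\psi_i(\cdot-y)\le CL^m\omega(s,\cdot)$ by \eqref{eq:psi}. We iterate \eqref{eq:rough}, once in each direction, and use $\Omega\le h$. For $s,|y|\le n'$ this gives
\begin{align}
\int\psi_sP^s&\le Ce^{C\delta L}L^mh,\label{R1}\\
M_1P^s(y)&\le Ce^{C\delta L}\Big(\int\psi_{n'-s}(\cdot-y)P^{n'}+L^mh\Big).\label{R2}
\end{align}
Now let $s\le n$ and $|y|\le4n$. The Cauchy--Schwarz inequality $(e_1*u_1)^2/(e_1*u_2)\le e_1*(u_1^2/u_2)$ yields
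\[
\int\frac{\psi_{n'-s}(\cdot-y)^2}{\psi_{n'}}\le\int\frac{g_{n'-s}(\cdot-y)^2}{g_{n'}}=\Big(1-\frac{s^2}{n'^2}\Big)^{-d/2}e^{|y|^2/(n'+s)}\le Ce^{L/8}.
\]
Since $P^{n'}\le1$, the integral in \eqref{R2} is at most $Ce^{L/16}(\int\psi_{n'}P^{n'})^{1/2}$. We insert \eqref{R1} and $h=e^{L_0-L}$. For small $\delta$,
\begin{equation}\label{R3}
M_1P^s(y)\le Ce^{-L/4}\qquad(s\le n,\ |y|\le4n).
\end{equation}

\emph{Step 3: duality.} The recursions for $P$ and $Z$ give
\[
\int Z_0P^0=\int Z_nP^n+\sum_{s=0}^{n-1}\int Z_s(N_{-s-1}+r_{-s-1}).
\]
By \eqref{Z2}, the first term on the right is at least $-c_1h/4$, and the terms with $r$ add up to at most $C\Omega$ in absolute value. For the terms with $N$, use \eqref{G3} and \eqref{Z1}. Then apply \eqref{R1} and \eqref{R3} on $|y|\le4n$, and $\int_{|y|>4n}\psi_s\le Ce^{-n}$ outside:
\begin{align*}
\sum_{s<n}\Big|\int Z_sN_{-s-1}\Big|&\le C\delta e^{C\delta L}\sum_{s=1}^n\int\psi_s(M_1P^s)^\theta P^s\\
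&\le C\delta e^{C\delta L}L\big(L^me^{-\theta L/4}h+e^{-n}\big)\le C\delta h .
\end{align*}
The last step holds for small $\delta$, since $e^{-n}\le e^{-L}h$. On the other hand, $\int Z_0P^0\le C\,GP_0(0)-c_1h$ by \eqref{Z1}. Therefore
\[
c_1h\le C\,GP_0(0)+C\Omega+(\tfrac14c_1+C\delta)h ,
\]
and the theorem follows for small $\delta_0$.
\end{proof}

\begin{remark}[Role of the nonlinearity]
The coefficients of \eqref{eq:lin} become constant where $q$ is close to $k$. This is the origin of the factor $(M_1P)^\theta$ in \eqref{G3}, and in Step 3 it is what compensates for the loss $e^{C\delta L}$.
\end{remark}

From now on, $\delta\le\delta_0$ is fixed so small that the finitely many absorption arguments below apply. It depends only on $d$. Proposition~\ref{prop:step} then fixes $a$ or $c_0$, as well as $\tau$. We put $t_j=j\tau\eps$ and $q_j=q(t_j)$.

\section{Weakened maximum principle}\label{sec:max}

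Suprema and infima below are essential ones.

\begin{theorem}[Global existence and uniform bounds]\label{thm:max}
If $q_0$ takes values in $I_0$, the solution is global and
\begin{equation}\label{eq:max}
\inf q_0-\tfrac12\osc q_0\le q_j\le\sup q_0+\tfrac12\osc q_0\qquad\forall j\ge0 .
\end{equation}
In particular, every $q_j$ takes values in $I$, and $q$ is bounded on $(0,\infty)\times\R^d$ uniformly in $\eta$ and $\nu$.
\end{theorem}
\begin{proof}
Suppose that $q_0,\dots,q_j$ take values in $I$. By Proposition~\ref{prop:step}, the solution reaches $t_{j+1}$. Let $k=\max_{i\le j}\sup q_i$, and use the coordinates $z$ of this level. For $0\le i\le j$, put $P_i=(k-q_i)/|I|\in[0,1]$ and $S_i=S_k(t_{i+1},t_i)$. For $i<0$, put $P_i=P_0$.

We apply Theorem~\ref{thm:harnack} with final index $j$. For $0\le i<j$, \eqref{eq:exact} allows us to take $N_i=(S_i-S^0)P_i$ and $r_i=0$. For $i<0$ we take $N_i=0$ and $r_i=P_0-S^0P_0$. Since $S^0$ fixes constants, $|r_i|\le C\osc q_0/|I|$. Hence
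\[
M_4P_j\le CM_1P_j\le C\,GP_j+C(1+j)^{-2}\osc q_0/|I| .
\]
By \eqref{G2} and the smallness of $\delta$,
\[
k-q_{j+1}=|I|\,S_jP_j\ge-C\delta(1+j)^{-2}\osc q_0 .
\]
Thus the running maximum increases by at most $C\delta\osc q_0\le\frac12\osc q_0$ in total. The minimum is treated in the same way. This proves \eqref{eq:max} for $j+1$ and closes the induction. Between the times $t_j$, use \eqref{eq:exact} and Proposition~\ref{prop:step}(a).
\end{proof}

\section{Surrogate for the Kruzhkov entropies}\label{sec:surrogate}

In this section we assume only that all $q_j$ take values in $I$. Fix $k\in I$ and use the coordinates $z$ of this level.

\begin{definition}[Surrogate entropy and cancellation]
For $j\ge0$, let $w_j=(q_j-k)/|I|$, $P_j=|w_j|$ and $S_j=S_k(t_{j+1},t_j)$. The \emph{surrogate entropy} and the \emph{cancellation} are
\[
\tilde P(t)=S_k(t,t_j)P_j\quad(t_j\le t<t_{j+1}),\qquad\mu_j=\min\{S_jw_j^+,S_jw_j^-\}.
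\]
For $j<0$, put $P_j=P_0$, $S_j=S^0$ and $\mu_j=\frac12(S^0P_0-P_0)$. Finally, let
\[
\Omega_j(z)=\sum_{i\le j}\int\omega(j-i,z-y)|\mu_i(y)|\dd y .
\]
\end{definition}

Since $w_{j+1}=S_jw_j^+-S_jw_j^-$ for $j\ge0$, we have
\begin{equation}\label{eq:P}
P_{j+1}=S_jP_j-2\mu_j\qquad\forall j\in\mathbb Z .
\end{equation}
A positive propagator would give $\mu_j\ge0$. The next result is our substitute for this.

\begin{proposition}[Creation is controlled by cancellation]\label{prop:cancel}
For all $j\ge0$,
\[
\min\{M_2w_j^+,M_2w_j^-\}\le C\Omega_j\qquad\text{and}\qquad\mu_j^-\le C\delta\,\Omega_j .
\]
\end{proposition}
\begin{proof}
We drop the index $j$. By \eqref{eq:P} and Theorem~\ref{thm:harnack},
\begin{equation}\label{H1}
M_1P\le C_0\,GP+2C_0\Omega .
\end{equation}
Choose $R=R(d)$ with $g\le e_1/(2C_0)$ outside the ball $B_R(0)$. Put $p^\pm(z)=\int_{B_R(z)}w^\pm$. These functions are continuous, and \eqref{H1} gives
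\begin{equation}\label{H2}
M_1P\le C(p^++p^-+\Omega).
\end{equation}

Let $z$ be a point with $p^+(z)\le p^-(z)$. By \eqref{G2} and \eqref{H2}, almost everywhere on $B_1(z)$,
\begin{align*}
Sw^+&\ge cp^+(z)-C\delta M_4w^+(z),\\
Sw^-&\ge cp^-(z)-C\delta M_1P(z)\ge\tfrac c2p^+(z)-C\delta\Omega(z).
\end{align*}
Take the minimum and integrate over $B_1(z)$. As $\int_{B_1(z)}|\mu|\le C\Omega(z)$, we get
\begin{equation}\label{H3}
p^+(z)\le C\Omega(z)+C\delta M_4w^+(z)\qquad\text{if }p^+(z)\le p^-(z).
\end{equation}
Inserting this into \eqref{H2} and absorbing the term with $\delta$ gives
\begin{equation}\label{H4}
M_1P(z)\le C\Omega(z)\qquad\text{if }p^+(z)=p^-(z).
\end{equation}

Now fix $z_0$. By symmetry we may assume $p^+(z_0)\le p^-(z_0)$. If $p^+(z)>p^-(z)$, the segment from $z_0$ to $z$ contains a point $z'$ where $p^+=p^-$. By \eqref{H4},
\[
p^+(z)\le Ce^{|z-z'|}M_1P(z')\le Ce^{|z-z_0|}\Omega(z').
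\]
The form of $\omega$ gives $\Omega(y)\le(1+|y-z_0|)^m\Omega(z_0)$ for all $y$. Together with \eqref{H3}, we obtain for every $z$
\[
p^+(z)\le Ce^{|z-z_0|}(1+|z-z_0|)^m\Omega(z_0)+C\delta M_4w^+(z).
\]
Apply $M_2$ at $z_0$, and use $M_2p^+\ge cM_2w^+$ and $M_2M_4w^+\le CM_2w^+$. After absorption, $M_2w^+(z_0)\le C\Omega(z_0)$. This is the first assertion.

At a point where $M_2w^+\le C\Omega$, \eqref{G2} gives $Sw^+\ge-C\delta\Omega$. There we also have $Gw^+\le C\Omega$, so \eqref{H1} implies $M_4w^-\le C(Gw^-+\Omega)$. Then \eqref{G2} gives $Sw^-\ge-C\delta\Omega$. The case $M_2w^-\le C\Omega$ is symmetric, and the second assertion follows.
\end{proof}

We return to the variable $x$. Let $\Psi(x)=\langle x\rangle^{-d-1}$, and let $\Theta$ be the probability density proportional to $e^{-\beta|x|/\eps}$. The microscopic oscillation of $q_j$ is
\[
o_j(x_0)=\int\Theta(x-x_0)\,\big|q_j(x)-(\Theta*q_j)(x_0)\big|\dd x .
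\]
Constants $C'$ may depend on the model, $I$, $T$ and the test function, but not on $\eta$, $\nu$ or $k$.

\begin{theorem}[Approximate entropy inequalities]\label{thm:entropy}
Consider a sequence of solutions with $\eps\to0$ such that all $q_j$ take values in $I$ and the initial data converge in $L^1_\loc$. Let $T>0$. Then, for small $\eps$,
\begin{equation}\label{eq:osc}
\eps\sum_{t_j\le T}\int\Psi o_j\le C'\sqrt\eps,\qquad\int\Psi|q(t)-q_j|\le C'\int\Psi o_j\quad(t_j\le t\le t_{j+1}).
\end{equation}
For every $k\in I$ and $0\le\phi\in C_c^\infty([0,\infty)\times\R^d)$, uniformly in $t_\ell\le T$,
\begin{equation}\label{eq:approx}
\int\phi(t_\ell)|q_\ell-k|\le\int\phi(0)|q(0)-k|+\int_0^{t_\ell}\!\!\int\big(|q-k|\phi_t+Q(q,k)\cdot\nabla\phi\big)+o(1).
\end{equation}
\end{theorem}
\begin{proof}
Regard $\mu_j$ and $\Omega_j$ as functions of $x$ at time $t_{j+1}$, and write $\langle\phi,\mu_j\rangle=\int\phi(t_{j+1},x)\mu_j\dd x$. Sums run over $0\le j<\ell$. By \eqref{eq:lin} and \eqref{eq:P},
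\begin{equation}\label{eq:balance}
\int\phi(t_\ell)P_\ell-\int\phi(0)P_0+2\sum\langle\phi,\mu_j\rangle=\int_0^{t_\ell}\!\!\int\big(\tilde P(\phi_t+\nu\Delta\phi)+\F_k[\tilde P]\cdot\nabla\phi\big).
\end{equation}

\emph{Step 1: the total cancellation is bounded.} Put $\mathsf e=\sup_k\langle\Psi,|\mu_{-1}|\rangle$. The operator $S^0$ is a convolution of mass one at scale $\eps$, with a uniform exponential moment. Since the data converge in $L^1(\Psi)$, we have $\mathsf e\to0$.

The space-time points with labels $(j,z)$ and $(i,y)$ are at distance
\[
\rho\le C'\eps(j-i+|z-y|).
\]
For $i<0$ we assign to $(i,y)$ the point with label $(-1,y)$, and the same bound holds. For small $\eps$, the values of $\Psi$ at the two points differ by a factor of at most $C(1+j-i+|z-y|)^{d+1}$. Our choice of $m$ ensures that
\begin{equation}\label{eq:summable}
\sum_{s\ge0}\int\omega(s,z)(1+s+|z|)^{d+2}\dd z<\infty .
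\end{equation}
There are $s$ pairs $i<0\le j$ with $j-i=s$. Fubini's theorem therefore gives
\[
\sum\langle\Psi,\Omega_j\rangle\le C\sum\langle\Psi,|\mu_j|\rangle+C\mathsf e .
\]
Taking $\phi=\Psi$ in \eqref{eq:balance} shows that $\sum\langle\Psi,\mu_j\rangle\le C'$. By Proposition~\ref{prop:cancel}, $|\mu_j|\le\mu_j+C\delta\Omega_j$. After absorption,
\begin{equation}\label{eq:total}
\sum\langle\Psi,|\mu_j|+\Omega_j\rangle\le C' .
\end{equation}

\emph{Step 2: the cancellation is nonnegative in the limit.} If $(t,x)$ and $(t',x')$ are at distance $\rho$, then
\[
\phi(t,x)\le\phi(t',x')+C'\rho(1+\rho)^{d+1}\Psi(x').
\]
We use this for the terms with $i\ge0$ in $\Omega_j$, and $\phi\le C'\Psi$ for those with $i<0$. By \eqref{eq:summable} and \eqref{eq:total},
\[
\sum\langle\phi,\Omega_j\rangle\le C\sum\langle\phi,|\mu_j|\rangle+C'(\eps+\mathsf e).
\]
Consequently,
\begin{equation}\label{eq:sign}
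\sum\langle\phi,\mu_j\rangle\ge(1-C\delta)\sum\langle\phi,|\mu_j|\rangle-C'(\eps+\mathsf e)\ge-C'(\eps+\mathsf e).
\end{equation}

\emph{Step 3: the microscopic oscillation is small.} Fix $x_0$, and let $k_*=(\Theta*q_j)(x_0)\in I$. Splitting the integral at $k=k_*$ gives
\[
\int_I\min_\pm\big(\Theta*(q_j-k)^\pm\big)(x_0)\dd k=\frac12\int\Theta(x-x_0)(q_j(x)-k_*)^2\dd x\ge\frac12o_j(x_0)^2 .
\]
Since $2|A_k^{-1}|\le\beta$, the kernel $\Theta$ is bounded by $C'$ times the kernel of $M_2$. Proposition~\ref{prop:cancel} and \eqref{eq:total}, used with $T+1$ in place of $T$, imply $\sum_{t_j\le T}\int\Psi o_j^2\le C'$. The first part of \eqref{eq:osc} follows by the Cauchy--Schwarz inequality.

\emph{Step 4: identification of the entropy flux.} Keep $x_0$ and $k_*$. Choose $\iota\in\{\pm1\}$ with $\iota(k_*-k)\ge0$, and set
\[
u_1=S_{k_*}(t,t_j)(q_j-k_*),\qquad u_2=S_k(t,t_j)\big(|q_j-k|-\iota(q_j-k)\big).
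\]
Both initial values are bounded in modulus by $2|q_j-k_*|$. By \eqref{eq:exact}, for $t_j\le t<t_{j+1}$,
\begin{gather*}
q(t)=k_*+u_1,\qquad|I|\tilde P=|k_*-k|+\iota u_1+u_2,\\
|I|\F_k[\tilde P]=Q(k_*,k)+\iota\F_{k_*}[u_1]+\F_k[u_2].
\end{gather*}
Apply Proposition~\ref{prop:step}(a) with the weight $\Theta(\cdot-x_0)$. Since $Q$ is locally Lipschitz,
\[
\int\Theta(x-x_0)\Big(|q-q_j|+\big||I|\tilde P-|q-k|\big|+\big||I|\F_k[\tilde P]-Q(q,k)\big|\Big)\dd x\le C'o_j(x_0).
\]
Multiply by $\Psi(x_0)$, integrate over $x_0$, and use $\Theta*\Psi\ge c\Psi$. This gives the second part of \eqref{eq:osc}. By Step 3, it also allows us to replace $|I|\tilde P$ and $|I|\F_k[\tilde P]$ in \eqref{eq:balance} by $|q-k|$ and $Q(q,k)$, with an error $O(\sqrt\eps)$. The viscous term is $O(\eps)$. Now \eqref{eq:approx} follows from \eqref{eq:sign}.
\end{proof}

\section{Convergence to the entropy solution}\label{sec:conv}

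We can now state and prove the main result.

\begin{theorem}[Singular limit without a maximum principle]\label{thm:main}
Let $d\ge1$ and let Assumption~\ref{ass:basic} hold. There are constants as follows.
\begin{itemize}
\item[\emph{(I)}] If $\nu=0$ and Assumption~\ref{ass:kernel} holds at $\bar q$, there is $a>0$, depending only on $d,V,\gamma,K,\bar q$. In this case let $\eta\to0$ and $\|q_{0,\eta}-\bar q\|_\infty\le a$.
\item[\emph{(II)}] If $K=0$ and $q_{\max}>0$, there is $c_0>0$, depending only on $d,V,\gamma,q_{\max}$. In this case let $\nu\to0$, $0<\eta\le c_0\nu$ and $\|q_{0,\eta}\|_\infty\le q_{\max}$.
\end{itemize}
In either case, the solutions $q_\eta$ of \eqref{eq:nl} with data $q_{0,\eta}$ are global and uniformly bounded. If $q_{0,\eta}\to q_0$ in $L^1_\loc$, then for every $T>0$
\[
q_\eta\to q^*\quad\text{and}\quad\gamma_\eta*q_\eta\to q^*\qquad\text{in }C([0,T];L^1_\loc(\R^d)),
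\]
where $q^*$ is the entropy solution of \eqref{eq:loc} with datum $q_0$.
\end{theorem}
\begin{proof}
Theorem~\ref{thm:max} gives global existence, the uniform bound, and the hypothesis of Theorem~\ref{thm:entropy}. Let $\mathfrak m$ be the Young measure of a subsequence. By \eqref{eq:osc} it is supported in $I$, and by \eqref{eq:approx} it satisfies \eqref{eq:mv} for $k\in I$. For $k\notin I$, inequality \eqref{eq:mv} coincides with the one for the nearest endpoint of $I$. Theorem~\ref{thm:local} gives $\mathfrak m=\delta_{q^*}$. Thus $q_\eta\to q^*$ in $L^1_\loc([0,\infty)\times\R^d)$. By \eqref{eq:osc}, the same holds for the piecewise constant interpolation of the $q_j$.

For uniformity in time, consider grid times $t^\eta\to t$. Along a subsequence, for $s=0$ and for almost every $s<t$, there are grid times $s^\eta\to s$ with $q_\eta(s^\eta)\to q^*(s)$ in $L^1_\loc$. Apply Theorem~\ref{thm:entropy} to the solutions restarted at $s^\eta$. For $0\le\phi\in C_c^\infty(\R^d)$ and $k\in I$, it gives
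\[
\limsup\int\phi|q_\eta(t^\eta)-k|\le\int\phi|q^*(s)-k|+C'(t-s),
\]
with $C'$ independent of $s$. Let $s\to t$, or take $s=0$ if $t=0$. Every Young measure $\mathfrak m_x$ of $q_\eta(t^\eta)$ then satisfies $\int|u-k|\dd\mathfrak m_x(u)\le|q^*(t,x)-k|$ for almost every $x$ and all $k\in I$. The choice $k=q^*(t,x)$ shows that $q_\eta(t^\eta)\to q^*(t)$ in $L^1_\loc$.

This strong convergence implies $\int\Psi o_j\to0$ at the grid times $t_j=t^\eta$. The second part of \eqref{eq:osc} therefore extends it to arbitrary times converging to $t$. As $q^*$ is continuous in time, the convergence is uniform on $[0,T]$. The statement for $\gamma_\eta*q_\eta$ follows because $\gamma_\eta$ is an approximate identity and $q^*([0,T])$ is compact in $L^1_\loc$.
\end{proof}

The sign in \eqref{eq:stab} cannot be violated, even if the data converge smoothly to a constant.

\begin{proposition}[A growing mode prevents convergence]\label{prop:unstable}
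Let $\nu=0$, and let Assumption~\ref{ass:basic} and Items 1--2 of Assumption~\ref{ass:kernel} hold. Suppose that $\sigma_{\bar q}\ge0$ and that $\D_{\bar q}$ takes a negative value. Then there are data $q_{0,\eta}$ converging to $\bar q$ uniformly with all derivatives, and times $t^\eta\to0$, such that
\[
\liminf_{\eta\to0}\|q_\eta(t^\eta)-\bar q\|_{L^1(B_1(0))}>0 .
\]
\end{proposition}
\begin{proof}
Since $\D_{\bar q}$ tends to $\sigma_{\bar q}\ge0$ at infinity, $-\D_{\bar q}$ attains a maximum $\lambda>0$ at some $\vartheta_0\ne0$. Take $\eta=1$ and the datum $\bar q+A_0\cos(\vartheta_0\cdot x)$. By uniqueness, $w=q-\bar q$ is a periodic function of $\vartheta_0\cdot x$. Let $\|\cdot\|_2$ be the root mean square over a period. While $\|w\|_\infty\le1$, \eqref{eq:div} gives
\[
\partial_tw+v\cdot\nabla w=J_{\bar q}*w-\sigma_{\bar q}w+O(\|w\|_\infty^2).
\]
The solution $w_1$ of \eqref{eq:frozen} with $k=\bar q$ and the same datum is a traveling cosine of amplitude $A(t)=A_0e^{\lambda t}$. Put $r=w-w_1$. Integration along the flow and the $L^2$ energy estimate give, in integrated form,
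\begin{align*}
\tfrac{\mathrm d}{\mathrm dt}\|w\|_\infty&\le C\|w\|_2+C\|w\|_\infty^2,\\
\tfrac{\mathrm d}{\mathrm dt}\|r\|_2&\le(\lambda+C\|w\|_\infty)\|r\|_2+C\|w\|_\infty(\|w\|_\infty+A).
\end{align*}
As long as $\|w\|_\infty\le C_1A$ and $\|r\|_2\le A/4$, these imply
\[
\|w\|_\infty\le CA+CC_1^2A^2,\qquad\|r\|_2\le CC_1^2e^{CC_1A}A^2 .
\]
Choose $C_1$ large and then $A_*>0$ small, independently of $A_0$. By continuity, both assumed bounds persist until $A=A_*$. At that time $\|w\|_2\ge A_*/4$, so the mean of $|w|$ is at least $\|w\|_2^2/\|w\|_\infty\ge A_*/(16C_1)$. Now take $A_0=e^{-1/\sqrt\eta}$ and rescale space and time by $\eta$. The time in question becomes $t^\eta=O(\sqrt\eta)$, and the data converge as claimed.
\end{proof}

\section{Open problems}\label{sec:open}

Near a constant state, strict linear stability can replace monotonicity in the singular limit, in every dimension. The following questions are not settled here.
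(\textbf{1}) The inviscid result requires small oscillation. The nonclassical shocks produced by diffusive-dispersive approximations \cite{LeFloch} suggest that some restriction is needed for non-convex fluxes, but we do not prove this.
(\textbf{2}) Our method does not reach the degenerate case in which $\D_{\bar q}\ge0$ but \eqref{eq:stab} fails. It includes even kernels with $K=0$, for which counterexamples are known \cite{CCS}. Without viscosity, \eqref{eq:stab} also excludes all models in $d\ge2$ whose kernels are bounded, since these do not damp high frequencies at a uniform rate.
(\textbf{3}) We obtain no rate of convergence. For data of bounded variation, the natural guess is $\sqrt\eps$.
(\textbf{4}) Bounded domains and systems remain open in the absence of a maximum principle. A boundary version of Theorem~\ref{thm:harnack} would be the first step for the former.

\end{document}
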